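# A short proof of the central limit and fourth moment theorems for monochromatic subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Himwich and Mani proved a quantitative central limit theorem for the number of monochromatic copies of a graph $H$ in a randomly $c$-colored graph, and deduced a fourth moment theorem for $c\ge 30$. We give a short proof of both results. The count has nonnegative Fourier coefficients on $\mathbb Z_c^V$, so a single union bound controls all the fourth-order terms in Stein's method. The proof also improves the exponent of the error from $1/20$ to $1/8$. It gives the fourth moment theorem for all $c\ge5$, with a constant independent of $c$. No smaller threshold works for every $H$.

## 1. Introduction

Let $H$ be a connected graph on $r\ge2$ vertices. Let $G$ be a finite simple graph with vertex set $V$ that contains at least one *copy* of $H$, meaning a subgraph isomorphic to $H$. Color the vertices of $G$ independently and uniformly with $c\ge2$ colors. Let $T$ be the number of monochromatic copies, and put

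$$Z=\frac{T-\mathbb ET}{\sqrt{\operatorname{Var}T}},\qquad \kappa=\mathbb EZ^4-3 .$$

With $\xi$ standard normal, write

$$d_K=\sup_x|\mathbb P(Z\le x)-\mathbb P(\xi\le x)|,\qquad d_W=\sup_{h\ 1\text{-Lipschitz}}|\mathbb Eh(Z)-\mathbb Eh(\xi)|.$$

The letters $e,e',e_i$ denote copies. In set operations a copy stands for its vertex set. For an ordered quadruple $\mathbf e=(e_1,\dots,e_4)$ of copies, with repetitions allowed, put $e_J=\bigcup_{j\in J}e_j$. Call $\mathbf e$ *good* if

$$|e_J\cap e_{J^c}|\ge2\quad\text{for every nonempty proper subset }J\text{ of }\{1,2,3,4\}.\tag{1}$$

A *good join* is the graph formed by the union of a good quadruple. This is Definition 1.2 of [DHM]: condition (1) says $|e_J\cup e_{J^c}|\le|e_J|+|e_{J^c}|-2$, which is their condition (1.2) for $|J|\in\{1,3\}$ and their condition (1.3) for $|J|=2$.

Let $N_4$ be the number of subgraphs of $G$ that are good joins. Let $N_2$ be the number of subgraphs that are unions of two copies, possibly equal, with at least two common vertices. In [DHM] these are $N(\mathcal G_H,G)$ and $N(\mathcal Q_2^H,G)$. Put

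$$\delta=N_4/N_2^2 .$$

### Previous results

Bhattacharya, Diaconis and Mukherjee [BDM] proved the fourth moment theorem for edges. Bhattacharya, Fang and Yan [BFY] proved it for triangles when $c\ge5$, and showed that it fails for triangles when $2\le c\le4$.

For general $H$ with $r\ge 3$, Das, Himwich and Mani [DHM, Theorems 1.4, 1.5 and 1.7] proved the following.

- **Main theorem:** $d_K\le K(r,c)\,\delta^{1/20}$ for all $c\ge2$.
- **Fourth moment theorem:** $d_K\le K(r,c)\,\kappa^{1/20}$ for all $c\ge30$.
- **Converse:** for fixed $H$ and $c\ge2$, asymptotic normality implies $\kappa\to0$.

For $c=2$, Mani and Mikulincer [MM] obtained faster rates when no vertex is influential, using the invariance principle and the Gaussian fourth moment theorem. They also proved a general bound for $c=2$, with exponent $1/20$, in terms of $\kappa$ and the largest influence of a pair of vertices. To my knowledge, the proof in [DHM] is the only earlier proof of the main theorem in full generality.

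### Results of this paper

**Theorem 1.** *For every $c\ge2$ there is a constant $K=K(r,c)$ such that*
$$d_W\le K\delta^{1/4}\qquad\text{and}\qquad d_K\le K\delta^{1/8}.$$

**Theorem 2.** *For every $c\ge5$ we have $\kappa>0$, and*
$$d_W\le 6r^{3/2}\kappa^{1/4}\qquad\text{and}\qquad d_K\le 3r^{3/4}\kappa^{1/8}.$$

Since $d_K\le1$, these imply the first two results of [DHM] in full. The threshold $5$ is the best one valid for all $H$, by the triangle examples of [BFY]. The constants in Theorem 2 do not depend on $c$, so it also applies when $c\to\infty$, a case left open in [DHM, Remark 1.6]. Section 6 gives a short proof of the converse.

### What is simpler

The proof in [DHM] builds a Hoeffding decomposition by inclusion–exclusion and applies the Heyde–Brown martingale limit theorem. It then bounds the two error terms by separate case analyses of how four tuples of vertices can overlap.

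Here the decomposition is the one-line identity (3), and no martingale limit theorem is used. Both case analyses are replaced by the union bound (7). Good joins appear because a nonzero vector with coordinate sum zero has at least two nonzero coordinates. Theorem 1 is proved in Sections 2–4, and Theorem 2 needs one further count.

Theorems 1 and 2 use only two outside facts. Both are textbook inequalities, valid for any random variable $Z$ with finite variance [R, Proposition 1.2 and Theorem 3.1]:

$$d_K\le\sqrt{d_W},\qquad d_W\le\sup_f\big|\mathbb E[f'(Z)-Zf(Z)]\big|.\tag{2}$$

The supremum is over differentiable $f$ such that $|f'|\le1$ and $f'$ is $2$-Lipschitz. We also use the trivial bound $d_W\le\mathbb E|Z|+\mathbb E|\xi|\le2$.

### Credit for ideas

Fang [F] applied Stein's method to edges by assigning each edge to its endpoint of smaller degree. Related vertex orderings are used in [BFY] and [DHM]. Inequality (6) is a weighted form of the bound $\sum_{uv\in E}\min(\deg u,\deg v)\le\sqrt2\,|E|^{3/2}$ from [BHJ, p. 37]. The Stein identity in Step 3 below is of Clark–Ocone type; see [D] for such bounds and for an application of Stein's method to edges. Positivity of the coefficients was used for $c=2$ in [MM].

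## 2. The Fourier expansion

Regard the colors $X_v$ as elements of $\mathbb Z_c=\mathbb Z/c\mathbb Z$, and let $\omega=\exp(2\pi i/c)$. For $\alpha\in\mathbb Z_c^V$ put $\chi_\alpha=\omega^{\sum_v\alpha_vX_v}$. Then

$$\chi_\alpha\chi_\beta=\chi_{\alpha+\beta},\qquad \mathbb E\chi_\alpha=\mathbf 1\{\alpha=0\}.$$

For $S\subseteq V$ define the group

$$A(S)=\Big\{\alpha\in\mathbb Z_c^V:\ \operatorname{supp}\alpha\subseteq S,\ \sum_v\alpha_v=0\Big\}.$$

It is trivial if $|S|\le1$, and otherwise has order $c^{|S|-1}$. Also $A(S)\cap A(S')=A(S\cap S')$.

Fix a vertex $u$ of a copy $e$. Multiplying the identities $\mathbf 1\{X_v=X_u\}=\frac1c\sum_{j\in\mathbb Z_c}\omega^{j(X_v-X_u)}$ over $v\in e\setminus\{u\}$ gives

$$\mathbf 1\{e\text{ is monochromatic}\}=c^{1-r}\sum_{\alpha\in A(e)}\chi_\alpha.\tag{3}$$

Let $D_\alpha$ be the number of copies $e$ with $\alpha\in A(e)$, and let $\tau=\sum_{\alpha\ne0}D_\alpha^2$. Summing (3) over $e$ and standardizing gives

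$$Z=\sum_{\alpha\ne0}a_\alpha\chi_\alpha,\qquad a_\alpha=D_\alpha/\sqrt\tau .$$

Set $a_0=0$. Then

$$a_\alpha=a_{-\alpha}\ge0,\qquad\sum_\alpha a_\alpha^2=1,\qquad a_\alpha=0\ \text{ unless }\ 2\le|\operatorname{supp}\alpha|\le r.\tag{4}$$

The *weight* of a quadruple of vectors $(\alpha_1,\dots,\alpha_4)$ is $a_{\alpha_1}a_{\alpha_2}a_{\alpha_3}a_{\alpha_4}$. Call the quadruple *minimal* if its sum is zero and no nonempty proper subsum is zero. If four nonzero vectors sum to zero, then no three of them do. Hence:

> $(*)$ A zero-sum quadruple of nonzero vectors is either minimal or splits into two cancelling pairs.

Let $Q$ be the total weight of the minimal quadruples. For distinct vertices $u,v$ put

$$w_{uv}=\sum_{\alpha:\ u,v\in\operatorname{supp}\alpha}a_\alpha^2,\qquad\text{and let}\qquad P=\sum_{\{u,v\}}w_{uv}^2 .$$

## 3. The normal approximation

This section uses only (2), (4) and $(*)$.

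**Proposition 3.** $\ d_W\le2\sqrt r\,\big(Q+3r\sqrt P\big)^{1/2}$.

*Proof.* **Step 1: order the vertices.** Put

$$\Delta_v=\sum_{\alpha:\ v\in\operatorname{supp}\alpha}a_\alpha\chi_\alpha,\qquad I_v=\sum_{\alpha:\ v\in\operatorname{supp}\alpha}a_\alpha^2 .$$

By (4), $\sum_vI_v\le r$. Label the vertices $1,2,\dots$ so that $I_1\ge I_2\ge\cdots$. For $\alpha\neq0$ let $\ell(\alpha)$ be the last vertex of its support, and put

$$U_v=\sum_{\ell(\alpha)=v}a_\alpha\chi_\alpha,\qquad s_v=\sum_{\ell(\alpha)=v}a_\alpha^2 .$$

Then $Z=\sum_vU_v$, $\ \sum_vs_v=1$ and $s_v\le I_v$.

The index sets defining $U_v$ and $\Delta_v$ are closed under negation. So these variables are real, and the expected product of any two of them is the sum of $a_\alpha^2$ over their common indices. Thus

$$\mathbb E\Delta_v^2=I_v,\qquad \mathbb EU_v^2=\mathbb E[U_v\Delta_v]=s_v,\qquad \mathbb E[U_uU_v]=\mathbb E[U_u\Delta_v]=0\quad(u<v).\tag{5}$$

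Every $\alpha$ with $a_\alpha>0$ has at least two vertices in its support, so $s_v\le\sum_{u<v}w_{uv}$. The ordering and Cauchy–Schwarz now give

$$L:=\sum_vs_vI_v\le\sum_{u<v}w_{uv}\sqrt{I_uI_v}\le\sqrt P\,\Big(\sum_{u<v}I_uI_v\Big)^{1/2}\le r\sqrt P.\tag{6}$$

**Step 2: a union bound.** Fix vertices $u,v$, possibly equal. The expectation $\mathbb E[U_u\Delta_uU_v\Delta_v]$ is the total weight of the zero-sum quadruples drawn from the four index sets.

The minimal ones contribute at most $Q_{uv}$, defined as the total weight of all minimal quadruples with $\ell(\alpha_1)=u$ and $\ell(\alpha_3)=v$. By $(*)$, each of the others cancels along at least one of the three pairings. All weights are nonnegative, so

$$\begin{aligned}\mathbb E[U_u\Delta_uU_v\Delta_v]&\le Q_{uv}+\mathbb E[U_u\Delta_u]\,\mathbb E[U_v\Delta_v]+\mathbb E[U_uU_v]\,\mathbb E[\Delta_u\Delta_v]+\mathbb E[U_u\Delta_v]\,\mathbb E[U_v\Delta_u]\\&\le Q_{uv}+s_us_v+2s_vI_v\,\mathbf 1\{u=v\}.\end{aligned}\tag{7}$$

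The second line uses (5) and $s_v\le I_v$.

Let $\Gamma=\sum_vU_v\Delta_v$, so that $\mathbb E\Gamma=1$. Note that $\sum_{u,v}Q_{uv}=Q$. Summing (7) first over all $u,v$, and then over $u=v$ only, gives

$$\mathbb E(\Gamma-1)^2\le Q+2L,\qquad\sum_v\mathbb E[U_v^2\Delta_v^2]\le Q+3L.\tag{8}$$

**Step 3: Stein's method.** Let $f$ be as in (2). The variable $Z-\Delta_v$ does not depend on $X_v$, while averaging $U_v$ over $X_v$ gives zero. Hence $\mathbb E[U_vf(Z-\Delta_v)]=0$, and

$$\mathbb E[Zf(Z)]=\sum_v\mathbb E\big[U_v\big(f(Z)-f(Z-\Delta_v)\big)\big].$$

By Taylor's theorem, $|f(Z)-f(Z-\Delta_v)-\Delta_vf'(Z)|\le\Delta_v^2$. Together with Cauchy–Schwarz and (8), this gives

$$\begin{aligned}\big|\mathbb E[f'(Z)-Zf(Z)]\big|&\le\mathbb E|1-\Gamma|+\sum_v\mathbb E\big[|U_v|\Delta_v^2\big]\\&\le\big(\mathbb E(\Gamma-1)^2\big)^{1/2}+\Big(\sum_v\mathbb E[U_v^2\Delta_v^2]\Big)^{1/2}\Big(\sum_vI_v\Big)^{1/2}\\&\le(1+\sqrt r)\sqrt{Q+3L}.\end{aligned}$$

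The proposition follows from (2) and (6). ∎

## 4. Proof of Theorem 1

We express $\tau$, $Q$ and $P$ in terms of copies by expanding $D_\alpha=\sum_e\mathbf 1\{\alpha\in A(e)\}$. First,

$$\tau=\sum_{e,e'}\big(|A(e\cap e')|-1\big)\ge\#\{(e,e'):|e\cap e'|\ge2\}\ge N_2.\tag{9}$$

Next, let $q(\mathbf e)$ be the number of minimal quadruples in $A(e_1)\times\dots\times A(e_4)$. Then

$$\tau^2Q=\sum_{\mathbf e}q(\mathbf e).\tag{10}$$

Finally, $\tau w_{uv}\le\sum_{e,e'\supseteq\{u,v\}}|A(e\cap e')|$. Call $\mathbf e$ *2-shared* if $|e_1\cap e_2\cap e_3\cap e_4|\ge2$. Squaring and summing over $\{u,v\}$ gives

$$\tau^2P\le\binom r2\sum_{\mathbf e\ \text{2-shared}}|A(e_1\cap e_2)|\,|A(e_3\cap e_4)|.\tag{11}$$

*Only good quadruples contribute to (10) and (11).* A 2-shared quadruple clearly satisfies (1). If $q(\mathbf e)>0$, take a minimal quadruple with $\alpha_j\in A(e_j)$. For every nonempty proper $J$, the vector

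$$\sum_{j\in J}\alpha_j=-\sum_{j\in J^c}\alpha_j$$

is a nonzero element of $A(e_J)\cap A(e_{J^c})=A(e_J\cap e_{J^c})$. Hence $|e_J\cap e_{J^c}|\ge2$, which is (1).

A good join has at most $4r$ vertices, so it contains at most $(4r)^r$ copies of $H$. There are therefore at most $(4r)^{4r}N_4$ good quadruples. Each summand in (10) and (11) is at most $c^{4r}$. With (9), we obtain

$$Q\le(4rc)^{4r}\delta,\qquad P\le r^2(4rc)^{4r}\delta .$$

If $\delta\le1$, Proposition 3 gives $d_W\le K(r,c)\,\delta^{1/4}$. If $\delta>1$, the same bound follows from $d_W\le2$. The bound on $d_K$ follows from (2). ∎

## 5. Proof of Theorem 2

Put $R=\sum_\alpha a_\alpha^4>0$. The moment $\mathbb EZ^4$ is the total weight of all zero-sum quadruples of nonzero vectors. By $(*)$, the non-minimal ones form a union of three sets, one for each pairing.

Each of these sets has weight $(\sum_\alpha a_\alpha^2)^2=1$. The intersection of any two consists of the quadruples $(\alpha,\alpha,-\alpha,-\alpha)$, with the entries in one fixed order, and so has weight $R$. By Bonferroni's inequality the union has weight at least $3-3R$. Therefore

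$$\kappa\ge Q-3R.\tag{12}$$

Expanding $D_\alpha^4$ as in Section 4 gives

$$\tau^2R=\sum_{\mathbf e\ \text{2-shared}}k(\mathbf e),\qquad k(\mathbf e):=|A(e_1\cap e_2\cap e_3\cap e_4)|-1.\tag{13}$$

The following count bounds both $R$ and $P$ in terms of $Q$.

**Lemma 4.** *Let $c\ge5$ and let $\mathbf e$ be 2-shared. Put $x=|A(e_1\cap e_2)|$ and $y=|A(e_3\cap e_4)|$. Then*
$$q(\mathbf e)\ge\tfrac4{25}\,k(\mathbf e)\,xy .$$

*Proof.* Note that $x,y\ge c\ge5$. Fix one of the $k(\mathbf e)$ nonzero vectors $\eta\in A(e_1\cap e_2\cap e_3\cap e_4)$. For $\beta\in A(e_1\cap e_2)$ and $\gamma\in A(e_3\cap e_4)$, the quadruple

$$(\beta,\ \eta-\beta,\ -\gamma,\ \gamma-\eta)$$

lies in $A(e_1)\times\dots\times A(e_4)$, has sum zero, and determines $(\eta,\beta,\gamma)$. By $(*)$, it is minimal whenever

$$\beta\notin\{0,\eta\}\qquad\text{and}\qquad\gamma\notin\{0,\eta,\beta,\eta-\beta\}.$$

So it suffices to find $\frac4{25}xy$ such pairs $(\beta,\gamma)$. There are at least $(x-2)(y-4)$ of them.

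If $y\ge6$, then $(x-2)(y-4)\ge\frac35x\cdot\frac13y\ge\frac4{25}xy$.

If $y=5$, then $c=5$. The choice $\beta=3\eta$ is allowed and satisfies $\beta=\eta-\beta$, so it leaves one extra choice of $\gamma$. The number of pairs is then at least $(x-2)+1\ge\frac45x=\frac4{25}xy$. ∎

For 2-shared $\mathbf e$ and $c\ge5$ we have $xy\ge25$ and $k(\mathbf e)\ge4$. The lemma therefore gives both $q(\mathbf e)\ge4k(\mathbf e)$ and $q(\mathbf e)\ge xy/2$. Comparing (10) with (13) and (11), we get

$$R\le Q/4,\qquad P\le r^2Q .$$

By (12), $\kappa\ge Q/4\ge R>0$. Hence $Q\le4\kappa$ and $\sqrt P\le2r\sqrt\kappa$. If $\kappa\le1$, Proposition 3 and $r\geq 2$ give

$$d_W\le2\sqrt r\,\big(4\kappa+6r^2\sqrt\kappa\big)^{1/2}\le2\sqrt7\,r^{3/2}\kappa^{1/4}\le6r^{3/2}\kappa^{1/4}.$$

If $\kappa>1$, the final bound follows from $d_W\le2$. The bound on $d_K$ follows from (2). This proves Theorem 2. ∎

## 6. The converse

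For completeness we reprove the remaining theorem of [DHM]. Their proof uses a hypergraph counting inequality. We use instead the standard inductive proof of Bonami's lemma [O, Section 9.1], written for $c$ colors.

**Theorem 5** ([DHM, Theorem 1.7]). *Fix $H$ and $c\ge2$. If $Z$ converges in law to $\xi$ along a sequence of graphs, then $\mathbb EZ^4\to3$.*

*Proof.* Say that a real function $F$ of $X_1,\dots,X_n$ has degree at most $d$ if it is a linear combination of characters $\chi_\alpha$ with $|\operatorname{supp}\alpha|\le d$. Put $M=4\sqrt c$. We claim that every such $F$ satisfies

$$\|F\|_4^2\le M^d\|F\|_2^2.\tag{14}$$

We use induction on $n$. If $n=0$ or $d=0$, then $F$ is constant and (14) is clear.

Otherwise write $F=g+h$, where $g$ is the average of $F$ over $X_n$. Then $g$ has degree at most $d$, and $\mathbb E[gh]=\mathbb E[g^3h]=0$. Using $4gh^3\le2g^2h^2+2h^4$ and Cauchy–Schwarz,

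$$\mathbb EF^4\le\mathbb Eg^4+8\,\mathbb E[g^2h^2]+3\,\mathbb Eh^4\le\big(\|g\|_4^2+4\|h\|_4^2\big)^2.$$

Every character in $h$ involves $X_n$. So the function $h_j$ obtained from $h$ by setting $X_n=j$ has degree at most $d-1$. By induction,

$$\|h\|_4^2=\Big(\frac1c\sum_j\|h_j\|_4^4\Big)^{1/2}\le\frac1{\sqrt c}\sum_j\|h_j\|_4^2\le\frac{M^{d-1}}{\sqrt c}\sum_j\|h_j\|_2^2=\frac{M^d}4\|h\|_2^2 .$$

Induction also gives $\|g\|_4^2\le M^d\|g\|_2^2$. Since $\|F\|_2^2=\|g\|_2^2+\|h\|_2^2$, this proves (14).

Now $Z$ has degree at most $r$ and $Z^2$ has degree at most $2r$. Applying (14) to both gives

$$\mathbb EZ^8\le M^{4r}(\mathbb EZ^4)^2\le M^{8r}.$$

Thus $Z^4$ is uniformly integrable along the sequence, and $\mathbb EZ^4\to\mathbb E\xi^4=3$. ∎

Theorems 2 and 5 together show that, for every fixed $H$ and every fixed $c\ge5$, the standardized count is asymptotically normal if and only if its fourth moment tends to $3$.
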